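\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\pto}{\overset{p}{\longrightarrow}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}
\newcommand{\nm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{A Short Proof of Asymptotic Normality for Debiased GMM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Debiased GMM adds an influence function to identifying moments and cross-fits the first steps. Chernozhukov, Escanciano, Ichimura, Newey, and Robins showed that these moments are orthogonal, that the estimator is asymptotically normal, and that its variance can be estimated consistently. We give shorter, self-contained proofs at the same level of generality. One application of Markov's inequality gives a lemma that controls the moments, the Jacobian, and the variance. A contraction bound then gives the limiting distribution. Orthogonality is read off an exact identity. The proofs also show that one continuity hypothesis, and the trimming used in a leading special case, are unnecessary.

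\medskip
Keywords: Orthogonal moments, cross-fitting, debiased machine learning, GMM.

\medskip
\textbf{JEL classification:} C13; C14
\end{abstract}

\section{Introduction}

Structural and causal parameters are often estimated after a function has been learned from the same data. That function may be a regression, a conditional quantile, or a choice probability. Chernozhukov, Escanciano, Ichimura, Newey, and Robins (2022), hereafter CEINR, treat such problems by debiased GMM. Their main theorem, Theorem 18, states that this estimator is asymptotically normal and that the sandwich estimator of its variance is consistent. Its population counterpart is their Theorem 1, which states that the debiased moments are orthogonal. This paper gives short proofs of both. We number the results of CEINR as in the July 2020 arXiv version.

The proofs are simpler in three ways. First, estimation errors are added up in the population, before any sample average is taken. The moments then have one error function and the Jacobian has one envelope, and a single three line argument replaces the separate proofs of Lemmas 15, 16, and 17 of CEINR. Second, we treat the estimator as a fixed point of a Gauss--Newton map whose Lipschitz constant tends to zero. This needs no Jacobians at intermediate values, and the matrix defining the map is the one in the sandwich formula. Third, we solve the mean zero condition for the influence function exactly. Orthogonality then takes one limit, and the condition for it turns out to be necessary as well as sufficient.

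Conditioning on the training sample and bounding a second moment is a classical device. Sample splitting of this kind appears in Bickel (1982), Schick (1986), Klaassen (1987), and van der Vaart (1998, proof of Theorem 25.57), and was developed for machine learning by Chernozhukov et al. (2018). The closest antecedent of our Lemma 2 is the sample splitting lemma of Kennedy, Balakrishnan, and G'Sell (2020), which is Lemma 1 of Kennedy (2022). Kennedy applies it to the total error of an estimated influence function, and so obtains a very short treatment of explicit one step estimators. We add a nonnegative term to that bound so that it also covers the Jacobian and the variance of an implicitly defined, possibly overidentified estimator.

The usual route from sample moments to a GMM estimator is a mean value expansion of the first order condition, as in Hansen (1982) and Newey and McFadden (1994). The contraction we use is borrowed from the standard proof of the inverse function theorem, e.g. Rudin (1976, Theorem 9.24). Among later results, Chernozhukov, Newey, and Singh (2023) give finite sample bounds for linear functionals, and Chen, Cheng, and Fang (2026) prove asymptotic normality of debiased GMM under more primitive conditions. Here the conditions are those of CEINR, with all of their alternatives.

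Deriving orthogonality from a mean zero identity is also well established; see van der Laan and Robins (2003) and Robins et al. (2008). Chen, Kennedy, and Balakrishnan (2026) relate orthogonality to pathwise differentiability using submodels that are differentiable in quadratic mean. We follow CEINR in using mixture paths, and shorten their argument.

In summary, the tools are known and the contribution is a proof with fewer steps. The shortest earlier proofs of the full statements that we know are those of CEINR, completed by the textbook GMM argument that they omit. We compare with those proofs after each theorem.

Section 2 defines the estimator. Section 3 treats orthogonality. Section 4 gives the main theorem and a consequence for trimming. All proofs are in Appendix A, and none uses a result of CEINR.

\section{Debiased GMM}

Let $W_{1},\dots,W_{n}$ be i.i.d. copies of $W$, with distribution $F_{0}$. A finite dimensional parameter $\theta_{0}\in\Theta$ and an unknown function $\gamma_{0}$ satisfy
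\[
E[g(W,\gamma_{0},\theta_{0})]=0
\]
for a known vector of functions $g$. Write $\gamma(F)$ for the limit of the first step estimator when the data have distribution $F$, so that $\gamma(F_{0})=\gamma_{0}$. For another distribution $H$ let $F_{\tau}=(1-\tau)F_{0}+\tau H$. The nonparametric influence function $\phi$ satisfies
\begin{equation}
\frac{d}{d\tau}E[g(W,\gamma(F_{\tau}),\theta)]=\int\phi(w,\gamma_{0},\alpha_{0},\theta)H(dw),\qquad E[\phi(W,\gamma_{0},\alpha_{0},\theta)]=0. \label{infdef}
\end{equation}
Here $\alpha_{0}=\alpha(F_{0})$ is a second unknown function, and derivatives in $\tau$ are taken from the right at zero. The debiased moment function and its mean are
\[
\psi(w,\gamma,\alpha,\theta)=g(w,\gamma,\theta)+\phi(w,\gamma,\alpha,\theta),\qquad\bar{\psi}(\gamma,\alpha,\theta)=E[\psi(W,\gamma,\alpha,\theta)].
\]

Split $\{1,\dots,n\}$ into a fixed number $L$ of nonrandom groups $I_{\ell}$, of any sizes $n_{\ell}$. The estimators $\hat{\gamma}_{\ell}$, $\hat{\alpha}_{\ell}$, and $\tilde{\theta}_{\ell}$ are functions of the observations outside $I_{\ell}$. For a symmetric positive semi-definite matrix $\hat{\Upsilon}$, the debiased GMM estimator $\hat{\theta}$ minimizes $\hat{\psi}(\theta)'\hat{\Upsilon}\hat{\psi}(\theta)$ over $\Theta$, where
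\[
\hat{\psi}(\theta)=\frac{1}{n}\sum_{\ell=1}^{L}\sum_{i\in I_{\ell}}[g(W_{i},\hat{\gamma}_{\ell},\theta)+\phi(W_{i},\hat{\gamma}_{\ell},\hat{\alpha}_{\ell},\tilde{\theta}_{\ell})].
\]
Only the first term in brackets varies with $\theta$. Let $\hat{\psi}_{i\ell}$ be the bracket evaluated at $\theta=\tilde{\theta}_{\ell}$, and let $\hat{G}=\partial\hat{\psi}(\hat{\theta})/\partial\theta$. The sandwich variance estimator is
\[
\hat{V}=\hat{B}\hat{\Psi}\hat{B}',\qquad\hat{B}=(\hat{G}'\hat{\Upsilon}\hat{G})^{-1}\hat{G}'\hat{\Upsilon},\qquad\hat{\Psi}=\frac{1}{n}\sum_{\ell=1}^{L}\sum_{i\in I_{\ell}}\hat{\psi}_{i\ell}\hat{\psi}_{i\ell}'.
\]

We write $Pf=\int f(w)F_{0}(dw)$, holding fixed any estimators on which $f$ depends, and often omit the argument $w$. Let $\psi_{0}=\psi(\gamma_{0},\alpha_{0},\theta_{0})$, $\Psi=P\psi_{0}\psi_{0}'$, and $g_{\theta}=\partial g/\partial\theta$. The symbol $\nm{\cdot}$ denotes the Euclidean norm of a vector, the operator norm of a matrix, or a given norm of a first step. Estimated functions are taken to be jointly measurable in $w$ and the data. We abbreviate ``with probability approaching one'' as w.p.a.1.

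\section{Neyman Orthogonality}

Fix $\theta$ and $H$, and put $\phi_{\tau}(w)=\phi(w,\gamma(F_{\tau}),\alpha(F_{\tau}),\theta)$. Orthogonality along the path $F_{\tau}$ means that
\begin{equation}
\frac{d}{d\tau}\bar{\psi}(\gamma(F_{\tau}),\alpha(F_{\tau}),\theta)=0. \label{orth}
\end{equation}
Given equation (\ref{infdef}), this is the same as $dP\phi_{\tau}/d\tau=-\int\phi_{0}\,dH$.

\bigskip

\textsc{Theorem 1:} \textit{Suppose that i) equation (\ref{infdef}) holds and ii) $\int\phi_{\tau}\,dF_{\tau}=0$ for all small enough $\tau\geq0$. Then equation (\ref{orth}) holds if and only if $\int\phi_{\tau}\,dH$ is continuous at $\tau=0$.}

\bigskip

Theorem 1 of CEINR is the ``if'' part, under the further hypothesis that $P\phi_{\tau}$ is continuous at zero. Their proof uses that hypothesis because $P\phi_{\tau}$ appears on both sides of the equation in which the limit is taken. Solving for $P\phi_{\tau}$ first removes that step.

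\bigskip

\textsc{Example 1:} The remaining continuity condition does not follow from i) and ii). Let $\gamma(F)$ be the mean of a scalar $W$ and let $h(x)=x^{2}\sin(1/x)$, with $h(0)=0$. Take $g=h(\gamma)-\theta$, $\alpha(F)=h'(\gamma(F))$, and $\phi=\alpha\cdot(w-\gamma)$. If $F_{0}$ has mean zero and $H$ has mean one, then i) and ii) hold. However, $\int\phi_{\tau}\,dH=(1-\tau)h'(\tau)$ has no limit at zero.

\section{Asymptotic Theory}

We restate Assumptions 1--4 of CEINR in the present notation. Each is imposed for every $\ell=1,\dots,L$.

\bigskip

\textsc{Assumption 1:} \textit{$P\nm{\psi_{0}}^{2}<\infty$, and $P\nm{f}^{2}\pto0$ when $f$ is any of the three differences}
\[
g(\hat{\gamma}_{\ell},\theta_{0})-g(\gamma_{0},\theta_{0}),\quad\phi(\hat{\gamma}_{\ell},\alpha_{0},\theta_{0})-\phi(\gamma_{0},\alpha_{0},\theta_{0}),\quad\phi(\gamma_{0},\hat{\alpha}_{\ell},\tilde{\theta}_{\ell})-\phi(\gamma_{0},\alpha_{0},\theta_{0}).
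\]

The next condition concerns the interaction term
\[
\hat{\Delta}_{\ell}=\phi(\hat{\gamma}_{\ell},\hat{\alpha}_{\ell},\tilde{\theta}_{\ell})-\phi(\gamma_{0},\hat{\alpha}_{\ell},\tilde{\theta}_{\ell})-\phi(\hat{\gamma}_{\ell},\alpha_{0},\theta_{0})+\phi(\gamma_{0},\alpha_{0},\theta_{0}).
\]

\textsc{Assumption 2:} \textit{At least one of the following holds: i) $\sqrt{n}P\hat{\Delta}_{\ell}\pto0$ and $P\Vert\hat{\Delta}_{\ell}\Vert^{2}\pto0$; ii) $n^{-1/2}\sum_{i\in I_{\ell}}\Vert\hat{\Delta}_{\ell}(W_{i})\Vert\pto0$; iii) $n^{-1/2}\sum_{i\in I_{\ell}}\hat{\Delta}_{\ell}(W_{i})\pto0$.}

\bigskip

\textsc{Assumption 3:} \textit{i) $P\phi(\gamma_{0},\hat{\alpha}_{\ell},\tilde{\theta}_{\ell})=0$ w.p.a.1. Also, at least one of the following holds: ii) $\bar{\psi}(\gamma,\alpha_{0},\theta_{0})$ is affine in $\gamma$ and is orthogonal, i.e. has zero Gateaux derivative at $\gamma_{0}$; iii) $\nm{\hat{\gamma}_{\ell}-\gamma_{0}}=o_{p}(n^{-1/4})$ and $\Vert\bar{\psi}(\gamma,\alpha_{0},\theta_{0})\Vert\leq C\nm{\gamma-\gamma_{0}}^{2}$ for all $\gamma$ near $\gamma_{0}$; iv) $\sqrt{n}\bar{\psi}(\hat{\gamma}_{\ell},\alpha_{0},\theta_{0})\pto0$.}

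\bigskip

\textsc{Assumption 4:} \textit{$G=Pg_{\theta}(\gamma_{0},\theta_{0})$ exists, and i) $\nm{\hat{\gamma}_{\ell}-\gamma_{0}}\pto0$; ii) there are a neighborhood $\mathcal{N}$ of $\theta_{0}$, a constant $C>0$, and $d(w,\gamma)\geq0$ such that for each $\gamma$ near $\gamma_{0}$ we have $Pd(\gamma)<C$ and, almost surely, $g(W,\gamma,\cdot)$ is differentiable on $\mathcal{N}$ with}
\[
\nm{g_{\theta}(W,\gamma,\theta)-g_{\theta}(W,\gamma,\theta_{0})}\leq d(W,\gamma)\nm{\theta-\theta_{0}}^{1/C},\qquad\theta\in\mathcal{N};
\]
\textit{iii) $P\nm{g_{\theta}(\hat{\gamma}_{\ell},\theta_{0})-g_{\theta}(\gamma_{0},\theta_{0})}\pto0$.}

\bigskip

We spell out two conditions that are implicit in CEINR, because the theorem is false without them. In both examples below $W$ is standard normal and $\theta_{0}=0$.

The first condition is that $\theta_{0}$ is interior to $\Theta$. If $g=w-\theta$, $\phi=0$, and $\Theta=[0,1]$, then $\sqrt{n}\hat{\theta}\geq0$ cannot converge to $N(0,1)$.

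The second is orthogonality in Assumption 3 ii). CEINR write only that the mean is affine, but describe this as the doubly robust case, which includes orthogonality. To see that it is needed, take $g=w+\gamma-\theta$, $\Theta=\mathbb{R}$, and $\hat{\gamma}_{\ell}=n^{-1/4}$. Then $\gamma(F)=0$ for all $F$, $\phi=0$, and $\bar{\psi}$ is affine in $\gamma$, yet $\sqrt{n}\hat{\theta}$ is $N(n^{1/4},1)$.

Cross-fitting enters only through the following bound.

\bigskip

\textsc{Lemma 2:} \textit{Let a vector function $r(w)$ and a scalar function $e(w)\geq0$ depend on the data only through the observations outside $I_{\ell}$. If $\rho:=P\nm{r}^{2}+n\nm{Pr}^{2}+Pe\pto0$, then}
\[
S:=\Big\Vert\frac{1}{\sqrt{n}}\sum_{i\in I_{\ell}}r(W_{i})\Big\Vert^{2}+\frac{1}{n}\sum_{i\in I_{\ell}}e(W_{i})\pto0.
\]

Here we set $\rho=\infty$ when $P\nm{r}^{2}=\infty$. The next result is Theorem 18 of CEINR.

\bigskip

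\textsc{Theorem 3:} \textit{Suppose that Assumptions 1--4 hold, $\theta_{0}$ is interior to $\Theta$, $\hat{\theta}\pto\theta_{0}$, $\hat{\Upsilon}\pto\Upsilon$, and $G'\Upsilon G$ is nonsingular. Then for $B=(G'\Upsilon G)^{-1}G'\Upsilon$ and $V=B\Psi B'$,}
\[
\sqrt{n}(\hat{\theta}-\theta_{0})=-\frac{1}{\sqrt{n}}\sum_{i=1}^{n}B\psi_{0}(W_{i})+o_{p}(1)\dto N(0,V).
\]
\textit{Moreover, $\hat{\Psi}\pto\Psi$ and $\hat{V}\pto V$ if, for each $\ell$,}
\begin{equation}
P\Vert g(\hat{\gamma}_{\ell},\tilde{\theta}_{\ell})-g(\hat{\gamma}_{\ell},\theta_{0})\Vert^{2}\pto0,\qquad P\Vert\hat{\Delta}_{\ell}\Vert^{2}\pto0. \label{varcond}
\end{equation}

Equation (\ref{varcond}) lists the additional hypotheses of Lemma 16 of CEINR. Their proof centers and bounds four remainders one at a time for the moments. It returns to these, with a fifth, for the variance. For the Jacobian it passes through two intermediate matrices in each group, using a separate stochastic boundedness argument. In our proof the remainders are only summed under $P$, and nothing is centered. Choosing a nonrandom shrinking ball that contains $\hat{\theta}$ w.p.a.1 turns the whole Jacobian error into one function $e$ in Lemma 2. The squared moment error is another such function, which handles the variance.

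\subsection{Variance Estimation Without Trimming}

A leading special case has scalar $g=m(w,\gamma)-\theta$ and $\phi=\alpha(x)\lambda(w,\gamma)$, where $X$ is a subvector of $W$ and $\lambda$ is a residual. With $\Theta=\mathbb{R}$, the estimator $\hat{\theta}$ is the average of the $n$ numbers
\[
m(W_{i},\hat{\gamma}_{\ell})+\hat{\alpha}_{\ell}(X_{i})\lambda(W_{i},\hat{\gamma}_{\ell}),\qquad i\in I_{\ell},\quad\ell=1,\dots,L.
\]
Let $\tilde{V}$ be their sample variance, with divisor $n$, and let $\nm{a}_{2}=(Pa^{2})^{1/2}$.

\bigskip

\textsc{Corollary 4:} \textit{Suppose that i) $E[\lambda(W,\gamma_{0})|X]=0$; ii) $\alpha_{0}(X)$ and $E[\lambda(W,\gamma_{0})^{2}|X]$ are bounded and $\nm{m(\gamma_{0})}_{2}<\infty$; and for each $\ell$, iii) $\nm{m(\hat{\gamma}_{\ell})-m(\gamma_{0})}_{2}$, $\nm{\lambda(\hat{\gamma}_{\ell})-\lambda(\gamma_{0})}_{2}$, and $\nm{\hat{\alpha}_{\ell}-\alpha_{0}}_{2}$ are $o_{p}(1)$; iv) $\sqrt{n}\bar{\psi}(\hat{\gamma}_{\ell},\alpha_{0},\theta_{0})\pto0$; v) $\sqrt{n}\nm{\hat{\alpha}_{\ell}-\alpha_{0}}_{2}\nm{\lambda(\hat{\gamma}_{\ell})-\lambda(\gamma_{0})}_{2}\pto0$. Then}
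\[
\sqrt{n}(\hat{\theta}-\theta_{0})\dto N(0,\Psi),\qquad\tilde{V}\pto\Psi.
\]

Under these conditions, case v) b) of Theorem 19 of CEINR trims $\hat{\alpha}_{\ell}$ in the variance estimator. The variance bound of Chernozhukov, Newey, and Singh (2023) likewise assumes that $\hat{\alpha}_{\ell}$ is bounded. Neither restriction is needed for consistency, because a sum of squares is at most the square of the sum of absolute values.

\appendix
\section*{Appendix A: Proofs of Theorems}
\setcounter{section}{1}
\setcounter{equation}{0}

Besides elementary inequalities and Slutsky's theorem, we use three standard results. An average of i.i.d. integrable variables converges in probability to their mean. For i.i.d. vectors with mean zero and finite variance $\Psi$, the sum divided by $\sqrt{n}$ converges in distribution to $N(0,\Psi)$. A differentiable map on an open ball whose derivative has norm at most $\kappa$ is Lipschitz with constant $\kappa$; this is the mean value inequality (Rudin, 1976, Theorem 9.19).

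\bigskip

\textbf{Proof of Theorem 1:} Let $\mu(\tau)=Pg(\gamma(F_{\tau}),\theta)$. For small $\tau>0$, condition ii) says that $P\phi_{\tau}=-\tau(1-\tau)^{-1}\int\phi_{\tau}\,dH$. Since $P\phi_{0}=0$,
\[
\frac{\bar{\psi}(\gamma(F_{\tau}),\alpha(F_{\tau}),\theta)-\bar{\psi}(\gamma_{0},\alpha_{0},\theta)}{\tau}=\frac{\mu(\tau)-\mu(0)}{\tau}-\frac{1}{1-\tau}\int\phi_{\tau}\,dH.
\]
By i) the first term on the right tends to $\int\phi_{0}\,dH$. So the left side tends to zero exactly when $\int\phi_{\tau}\,dH\rightarrow\int\phi_{0}\,dH$. \textit{Q.E.D.}

\bigskip

\textbf{Proof of Lemma 2:} Given the observations $\mathcal{W}$ outside $I_{\ell}$, those inside are i.i.d. with distribution $F_{0}$. Expanding the square gives, whenever $\rho<\infty$,
\[
E[S|\mathcal{W}]=\frac{n_{\ell}}{n}\left(P\nm{r}^{2}+(n_{\ell}-1)\nm{Pr}^{2}+Pe\right)\leq\rho.
\]
As $\rho$ is a function of $\mathcal{W}$, Markov's inequality for $S\cdot1(\rho\leq\delta)$ gives $\operatorname{Prob}(S>t)\leq\operatorname{Prob}(\rho>\delta)+\delta/t$ for all $t,\delta>0$. Let $n\rightarrow\infty$ and then $\delta\rightarrow0$. \textit{Q.E.D.}

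\bigskip

\textbf{Proof of Theorem 3:} Since $\hat{\theta}\pto\theta_{0}$, there are constants $\varepsilon_{n}\rightarrow0$ such that $\hat{\theta}\in\mathcal{N}_{n}=\{\theta:\nm{\theta-\theta_{0}}<\varepsilon_{n}\}$ w.p.a.1. Let $s_{\ell}=0$ if Assumption 2 i) holds for $\ell$, and $s_{\ell}=\hat{\Delta}_{\ell}$ otherwise. In either case $n^{-1/2}\sum_{i\in I_{\ell}}s_{\ell}(W_{i})\pto0$. Define
\begin{align*}
r_{\ell}&=g(\hat{\gamma}_{\ell},\theta_{0})+\phi(\hat{\gamma}_{\ell},\hat{\alpha}_{\ell},\tilde{\theta}_{\ell})-\psi_{0}-s_{\ell},\\
e_{\ell}&=\nm{g_{\theta}(\hat{\gamma}_{\ell},\theta_{0})-g_{\theta}(\gamma_{0},\theta_{0})}+d(\hat{\gamma}_{\ell})\varepsilon_{n}^{1/C}.
\end{align*}
Set $e_{\ell}=0$ on the event, of vanishing probability, that Assumption 4 ii) does not apply to $\hat{\gamma}_{\ell}$.

The function $r_{\ell}$ is the sum of the three differences in Assumption 1, plus $\hat{\Delta}_{\ell}$ when Assumption 2 i) holds. By Assumption 3 i), the means of those three differences add up to $\bar{\psi}(\hat{\gamma}_{\ell},\alpha_{0},\theta_{0})$ w.p.a.1. This is $o_{p}(n^{-1/2})$ under Assumption 3 iii) or iv). It is zero under ii), because an affine map with zero value and zero derivative at $\gamma_{0}$ vanishes. Hence $P\nm{r_{\ell}}^{2}+n\nm{Pr_{\ell}}^{2}\pto0$, and $Pe_{\ell}\pto0$ by Assumption 4. Apply Lemma 2 and sum over $\ell$. With the law of large numbers this gives, w.p.a.1,
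\begin{gather}
\sqrt{n}\hat{\psi}(\theta_{0})=\frac{1}{\sqrt{n}}\sum_{i=1}^{n}\psi_{0}(W_{i})+o_{p}(1), \label{lin}\\
\sup_{\theta\in\mathcal{N}_{n}}\Big\Vert\frac{\partial\hat{\psi}(\theta)}{\partial\theta}-G\Big\Vert\leq\frac{1}{n}\sum_{\ell=1}^{L}\sum_{i\in I_{\ell}}e_{\ell}(W_{i})+\Big\Vert\frac{1}{n}\sum_{i=1}^{n}g_{\theta}(W_{i},\gamma_{0},\theta_{0})-G\Big\Vert=:\eta\pto0. \label{jac}
\end{gather}
In particular $\hat{G}\pto G$, so $\hat{B}$ exists w.p.a.1 and $\hat{B}\pto B$.

Let $T(\theta)=\theta-\hat{B}\hat{\psi}(\theta)$. W.p.a.1 $\hat{\theta}$ is an interior minimizer, so $\hat{G}'\hat{\Upsilon}\hat{\psi}(\hat{\theta})=0$ and $T(\hat{\theta})=\hat{\theta}$. Because $\hat{B}\hat{G}$ is the identity, the derivative of $T$ is $\hat{B}[\hat{G}-\partial\hat{\psi}(\theta)/\partial\theta]$. By (\ref{jac}) its norm on $\mathcal{N}_{n}$ is at most $\kappa=2\eta\Vert\hat{B}\Vert\pto0$. The mean value and triangle inequalities give, w.p.a.1,
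\[
\Vert\hat{\theta}-T(\theta_{0})\Vert\leq\kappa\Vert\hat{\theta}-\theta_{0}\Vert\leq\kappa\Vert\hat{\theta}-T(\theta_{0})\Vert+\kappa\Vert\hat{B}\hat{\psi}(\theta_{0})\Vert.
\]
By (\ref{lin}) and the central limit theorem, $\sqrt{n}\hat{\psi}(\theta_{0})\dto N(0,\Psi)$. Therefore $\hat{\theta}-T(\theta_{0})=o_{p}(n^{-1/2})$, that is, $\sqrt{n}(\hat{\theta}-\theta_{0})=-\hat{B}\sqrt{n}\hat{\psi}(\theta_{0})+o_{p}(1)$. With (\ref{lin}) this proves the first conclusion.

Finally, let $u_{\ell}=g(\hat{\gamma}_{\ell},\tilde{\theta}_{\ell})+\phi(\hat{\gamma}_{\ell},\hat{\alpha}_{\ell},\tilde{\theta}_{\ell})-\psi_{0}$. This is the sum of the functions whose mean squares vanish by Assumption 1 and (\ref{varcond}), so $P\nm{u_{\ell}}^{2}\pto0$. For any unit vector $c$, the triangle inequality in $\mathbb{R}^{n}$ gives
\begin{equation}
\Big|(c'\hat{\Psi}c)^{1/2}-\Big(\frac{1}{n}\sum_{i=1}^{n}[c'\psi_{0}(W_{i})]^{2}\Big)^{1/2}\Big|\leq\Big(\frac{1}{n}\sum_{\ell=1}^{L}\sum_{i\in I_{\ell}}\nm{u_{\ell}(W_{i})}^{2}\Big)^{1/2}. \label{var}
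\end{equation}
The right side is $o_{p}(1)$ by Lemma 2 with $r=0$ and $e=\nm{u_{\ell}}^{2}$. So $c'\hat{\Psi}c\pto c'\Psi c$ by the law of large numbers. Both matrices are symmetric, so $\hat{\Psi}\pto\Psi$ and $\hat{V}=\hat{B}\hat{\Psi}\hat{B}'\pto V$. \textit{Q.E.D.}

\bigskip

\textbf{Proof of Corollary 4:} Neither $\hat{\theta}$ nor $\tilde{V}$ involves $\tilde{\theta}_{\ell}$, so we may set $\tilde{\theta}_{\ell}=\theta_{0}$. Then $\hat{\theta}-\theta_{0}=\hat{\psi}(\theta_{0})$ and $\tilde{V}=\hat{\Psi}-(\hat{\theta}-\theta_{0})^{2}$. Conditions ii) and iii) give Assumption 1, and i) and iv) give Assumption 3.

Take $s_{\ell}=\hat{\Delta}_{\ell}=(\hat{\alpha}_{\ell}-\alpha_{0})[\lambda(\hat{\gamma}_{\ell})-\lambda(\gamma_{0})]$ in the definition of $r_{\ell}$. As in the preceding proof, Assumptions 1 and 3 give $Pr_{\ell}^{2}+n(Pr_{\ell})^{2}\pto0$. By v) and the Cauchy--Schwarz inequality, $\sqrt{n}P|\hat{\Delta}_{\ell}|\pto0$. Lemma 2 with $r=r_{\ell}$ and $e=r_{\ell}^{2}+\sqrt{n}|\hat{\Delta}_{\ell}|$ now gives (\ref{lin}), and hence asymptotic normality. It also gives
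\[
\frac{1}{n}\sum_{i\in I_{\ell}}r_{\ell}(W_{i})^{2}\pto0,\qquad\frac{1}{n}\sum_{i\in I_{\ell}}\hat{\Delta}_{\ell}(W_{i})^{2}\leq\Big(\frac{1}{\sqrt{n}}\sum_{i\in I_{\ell}}|\hat{\Delta}_{\ell}(W_{i})|\Big)^{2}\pto0.
\]
Since $u_{\ell}=r_{\ell}+\hat{\Delta}_{\ell}$, the right side of (\ref{var}) is $o_{p}(1)$. Thus $\hat{\Psi}\pto\Psi$ and $\tilde{V}\pto\Psi$. \textit{Q.E.D.}

\bigskip

\begin{center}
\textbf{REFERENCES}
\end{center}

\setlength{\parindent}{-.5cm}\setlength{\parskip}{.1cm}

\textsc{Bickel, P.J.} (1982): ``On Adaptive Estimation,'' \textit{Annals of Statistics} 10, 647--671.

\textsc{Chen, Q., K.Y. Cheng, and Z. Fang} (2026): ``Debiased Machine Learning: Identification, Estimation, and Shape Constraints,'' arXiv:2607.24472.

\textsc{Chen, Y., E.H. Kennedy, and S. Balakrishnan} (2026): ``On the Equivalence between Neyman Orthogonality and Pathwise Differentiability,'' arXiv:2603.15817.

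\textsc{Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey, and J. Robins} (2018): ``Double/Debiased Machine Learning for Treatment and Structural Parameters,'' \textit{Econometrics Journal} 21, C1--C68.

\textsc{Chernozhukov, V., J.C. Escanciano, H. Ichimura, W.K. Newey, and J.M. Robins} (2022): ``Locally Robust Semiparametric Estimation,'' \textit{Econometrica} 90, 1501--1535; arXiv:1608.00033, version of July 2020.

\textsc{Chernozhukov, V., W.K. Newey, and R. Singh} (2023): ``A Simple and General Debiased Machine Learning Theorem with Finite-Sample Guarantees,'' \textit{Biometrika} 110, 257--264; arXiv:2105.15197.

\textsc{Hansen, L.P.} (1982): ``Large Sample Properties of Generalized Method of Moments Estimators,'' \textit{Econometrica} 50, 1029--1054.

\textsc{Kennedy, E.H.} (2022): ``Semiparametric Doubly Robust Targeted Double Machine Learning: A Review,'' arXiv:2203.06469.

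\textsc{Kennedy, E.H., S. Balakrishnan, and M. G'Sell} (2020): ``Sharp Instruments for Classifying Compliers and Generalizing Causal Effects,'' \textit{Annals of Statistics} 48, 2008--2030.

\textsc{Klaassen, C.A.J.} (1987): ``Consistent Estimation of the Influence Function of Locally Asymptotically Linear Estimators,'' \textit{Annals of Statistics} 15, 1548--1562.

\textsc{Newey, W.K., and D. McFadden} (1994): ``Large Sample Estimation and Hypothesis Testing,'' in \textit{Handbook of Econometrics}, Vol. 4, ed. by R. Engle and D. McFadden, Amsterdam: North-Holland.

\textsc{Robins, J.M., L. Li, E. Tchetgen, and A. van der Vaart} (2008): ``Higher Order Influence Functions and Minimax Estimation of Nonlinear Functionals,'' \textit{IMS Collections} 2, 335--421.

\textsc{Rudin, W.} (1976): \textit{Principles of Mathematical Analysis}, 3rd ed., New York: McGraw-Hill.

\textsc{Schick, A.} (1986): ``On Asymptotically Efficient Estimation in Semiparametric Models,'' \textit{Annals of Statistics} 14, 1139--1151.

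\textsc{van der Laan, M.J., and J.M. Robins} (2003): \textit{Unified Methods for Censored Longitudinal Data and Causality}, New York: Springer.

\textsc{van der Vaart, A.W.} (1998): \textit{Asymptotic Statistics}, Cambridge: Cambridge University Press.

\end{document}
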